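\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\up}{\mathbf e}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\psi}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Comparison for Levi curvature equations]{The comparison principle for graphs of prescribed Levi curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The equations of prescribed Levi curvature are degenerate elliptic at every point, and their Dirichlet problem is posed in the viscosity sense. Comparison between semicontinuous subsolutions and supersolutions was known when the curvature $k(x,u)$ is strictly increasing in $u$ or independent of $x$. We prove it for every $k$ which is Lipschitz in $x$ and nondecreasing in $u$, in all dimensions and for all the Levi curvatures. The mean Levi curvature may change sign.

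As a consequence, the Dirichlet problem has a unique solution whenever it has barriers, and this solution is Lipschitz if the barriers are. We also show that uniqueness can fail for a positive curvature which is H\"older continuous of every exponent less than one.
\end{abstract}

\maketitle

\section*{Introduction}

The Levi form of a real hypersurface of $\C^{n+1}$ has $n$ eigenvalues with respect to the euclidean metric. Their elementary symmetric functions define the Levi curvatures $\cK_1,\dots,\cK_n$, which we normalize to be homogeneous of degree one. Given a bounded open set $\Omega\subset\C^n\times\R$, one looks for a graph over $\Omega$ with given boundary and given Levi curvature:
$$
\cK_j[u]=k(x,u). \leqno{(LC)_k}
$$
For $n=1$ and $k=0$ this is the Plateau problem for Levi flat hypersurfaces, which arises in the construction of envelopes of holomorphy \cite{BG}. For $j=n$ it is the Levi Monge-Amp\`ere equation.

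The Levi form ignores one tangent direction, so $(LC)_k$ is never elliptic. Slodkowski and Tomassini studied it by means of viscosity solutions \cite{ST1,ST2}. The theory was developed further by Da Lio and Montanari \cite{DM} for $j=n$, and by Martino and Montanari \cite{MM} for $j=1$. In $\C^2$, when $k$ is smooth and has no zero, the Lipschitz solutions obtained by elliptic regularization are smooth \cite{CLM}. In higher dimension there are nonsmooth solutions with smooth positive curvature \cite{GLM}, so the comparison theorems for classical solutions \cite{ML} do not settle the question of uniqueness.

To the best of our knowledge, comparison between semicontinuous subsolutions and supersolutions has been available in two cases only: when $k$ is strictly increasing in $u$, and when $k$ is independent of $x$ (see \cite{DM,MM}). This leaves out the basic equation $\cK_j[u]=k(x)$, even for smooth $k$. The results which go beyond these two cases concern Lipschitz solutions and need further hypotheses on $k$. In particular, the gradient estimates of \cite{ST1,DM,MM} assume a differential inequality which restricts the size of $D_xk$.

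The difficulty is to perturb a subsolution into a strict one. The direction in which the equation degenerates depends on $Du$. Adding a small smooth function to $u$ moves this direction, and creates errors which involve the uncontrolled second derivatives of $u$.

Throughout the article we assume that {\em $k(x,s)$ is continuous and nondecreasing in $s$, and that $k\ge0$ if $j\ge2$}. No sign is imposed when $j=1$. Our main result is:

\vskip.2cm

\noindent{\bf Theorem A.}
{\em Let $1\le j\le n$ and assume that $k$ is Lipschitz in $x$ on compact subsets of $\Omega\times\R$. Let $u$ be a bounded viscosity subsolution and $v$ a bounded viscosity supersolution of $(LC)_k$ in $\Omega$. If $\limsup_{x\to\partial\Omega}(u-v)(x)\le0$, then $u\le v$ in $\Omega$.}

\vskip.2cm

We obtain strict subsolutions by thickening the subgraph of $u$ with balls of radius $\de e^{\p}$, where $\p$ is plurisubharmonic. Regularization by balls of constant radius was used for curvature equations by Trudinger \cite{Tru}, and sup-convolutions of variable radius go back to Caffarelli's work on free boundaries \cite{Caf}. Here the gain of curvature is a quantitative version of Oka's theorem that $-\log\dist(\cdot,\partial D)$ is plurisubharmonic on a pseudoconvex domain $D$. We use two weights $\p$, one where the graph is nearly vertical and one where it is not, and a convex hull operation to pass from the first to the second.

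The construction is quantitative, so it also gives a gradient estimate in which the size of $D_xk$ is unrestricted:

\vskip.2cm

\noindent{\bf Corollary B.}
{\em Assume that $k$ is Lipschitz in $x$ on $\bar\Omega\times\R$, and that $(LC)_k$ has a subsolution and a supersolution in $C^0(\bar\Omega)$, both equal to $g$ on $\partial\Omega$. Then there is a unique viscosity solution $u\in C^0(\bar\Omega)$ with boundary values $g$. If the two barriers have modulus of continuity $\omega$, then
$$
|u(x)-u(y)|\le C|x-y|+2\omega(C|x-y|)
$$
for some constant $C$. In particular $u$ is Lipschitz if the barriers are.}

\vskip.2cm

Theorem \ref{thm:dirichlet} applies this under the usual geometric conditions on $\Omega$. The Lipschitz assumption on $k$ cannot be replaced by a H\"older condition:

\vskip.2cm

\noindent{\bf Theorem C.}
{\em For all $1\le j\le n$ there are a ball $\Omega$ and a positive function $k=k(x)$, of class $C^{0,\gamma}(\bar\Omega)$ for every $\gamma<1$, such that $(LC)_k$ has infinitely many viscosity solutions in $C^0(\bar\Omega)$ vanishing on $\partial\Omega$. Their graphs are strictly pseudoconvex hypersurfaces of class $C^2$.}

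\vskip.2cm

The article has four sections. The first one is local: it describes subsolutions as closed sets and estimates the Levi form of a tube of variable radius. The second one contains the construction of strict subsolutions and the proof of Theorem A. The Dirichlet problem is solved in the third. In the last section we prove Theorem C, and we show by an example that the gradient estimate has no interior counterpart in general, even for constant positive curvature.

\section{Viscosity subsolutions to $\cK_j[u]=k$}

\subsection{Definitions}

We write points of $\C^{n+1}$ as $\zeta=(z,w)$ with $z\in\C^n$ and $w=t+is$, and also as $\zeta=(x,s)$ with $x=(z,t)$. The unit vector in the direction of $s$ is denoted by $\up$. We set $\langle a,b\rangle=\sum a_l\bar b_l$ and $a\cdot b=\operatorname{Re}\langle a,b\rangle$. For a unit vector $\nu$, $\nu^\perp$ is the {\em complex} hyperplane $\{\langle\xi,\nu\rangle=0\}$.

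Let $\rho$ be a real $C^2$ function. We denote by $\nabla\rho$ its euclidean gradient and by $H\rho(\xi)=\sum\rho_{l\bar m}\xi_l\bar\xi_m$ its complex Hessian. Where $\nabla\rho\neq0$, we call $\nu=\nabla\rho/|\nabla\rho|$ the {\em normal} of $\rho$ and set
$$
\cL_\rho=-\frac{2}{|\nabla\rho|}\,H\rho\big|_{\nu^\perp}.
$$
Thus $\cL_\rho(p)$ is the Levi form at $p$ of the domain $\{\rho>\rho(p)\}$, and depends only on this domain. It is the identity for the unit ball.

Fix $1\le j\le n$. For a hermitian form $A$ on an $n$-dimensional hermitian space, let $\sigma_l(A)$ be the elementary symmetric functions of its eigenvalues. If $j=1$ we set $F(A)=\tr A/n$. If $j\ge2$ we set
$$
F(A)=\Big(\sigma_j(A)\Big/\binom nj\Big)^{1/j}
$$
on the closure of the cone $\{\sigma_1>0,\dots,\sigma_j>0\}$, and $F(A)=-\infty$ elsewhere. We only use the following classical properties.

\begin{enumerate}[(F1)]
\item $F(\lambda A)=\lambda F(A)$ for $\lambda>0$, and $F(A+B)\ge F(A)+F(B)$ (G\aa rding \cite{Gar}).
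\item $F(A)\le\tr A/n$, and $F(A)\ge(\det A)^{1/n}$ if $A\ge0$ (Maclaurin's inequalities).
\item $F$ is upper semicontinuous. It is continuous at $A$ if $j=1$ or $F(A)>0$.
\end{enumerate}

It follows from (F1) and (F2) that $F$ is nondecreasing. For a $C^2$ function $\f(x)$ we set $\cK_j[\f]=F(\cL_{s-\f})$. This is a function $\mathcal F(D\f,D^2\f)$, nondecreasing in its second argument.

\begin{defi}
An upper semicontinuous function $u:\Omega\to\R$ is a (viscosity) subsolution of $(LC)_k$ if $\cK_j[\f](x)\ge k(x,u(x))$ whenever $\f$ is $C^2$ and $u-\f$ has a local maximum at $x\in\Omega$.

A lower semicontinuous function $v:\Omega\to\R$ is a supersolution if $\cK_j[\f](x)\le k(x,v(x))$ whenever $v-\f$ has a local minimum at $x\in\Omega$.

A solution is a function which is both a subsolution and a supersolution.
\end{defi}

The value $-\infty$ encodes the usual admissibility condition on test functions \cite{IL,CIL}. If the graph of a continuous function $u$ is a $C^2$ hypersurface of Levi curvature $k$, then $u$ is a solution. Indeed a test function can touch $u$ only where the tangent plane is not vertical, and $u$ is $C^2$ near such a point.

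\subsection{Subsolutions as closed sets}

We say that a $C^2$ function $\rho$, defined near a point $p$ of a set $A\subset\C^{n+1}$, {\em touches $A$ at $p$} if $\nabla\rho(p)\ne0$ and $\rho|_A$ has a local maximum at $p$. The next lemma allows us to use vertical test hypersurfaces.

\begin{lem}\label{lem:sets}
Let $u$ be a bounded subsolution and $A=\{(x,s):x\in\Omega,\ s\le u(x)\}$. If $\rho$ touches $A$ at $p$ with normal $\nu$, then
$$
\nu\cdot\up\ge0\quad\text{and}\quad F(\cL_\rho(p))\ge k(p).
$$
\end{lem}

\begin{proof}
The first inequality holds because $A$ contains the ray $p-\R_+\up$.

Subtracting $|\zeta-p|^4$ from $\rho$, we may assume that $p$ is the only maximum point of $\rho$ on $A\cap B$, where $B$ is a small closed ball centered at $p$. The functions
$$
u_m(x)=\sup_{y\in\Omega}\big(u(y)-m|x-y|\big)
$$
are $m$-Lipschitz and decrease to $u$. Let $A_m$ be the subgraph of $u_m$, and let $p_m=(x_m,s_m)$ maximize $\rho$ on $A_m\cap B$. Then $p_m\to p$, so $\rho$ touches $A_m$ at $p_m$ for large $m$.

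Since $A_m$ contains the cone $p_m+\{s\le-m|x|\}$, we have $\partial_s\rho(p_m)>0$. Hence $s_m=u_m(x_m)$, and the level set of $\rho$ through $p_m$ is locally the graph of a $C^2$ function $\f\ge u_m$. The supremum defining $u_m(x_m)$ is attained at some $y_m\in\Omega$ with $|y_m-x_m|=O(1/m)$ and $u(y_m)\ge s_m$. The function $u-\f(\cdot+x_m-y_m)$ has a local maximum at $y_m$, so
$$
F(\cL_\rho(p_m))=\cK_j[\f](x_m)\ge k(y_m,u(y_m))\ge k(y_m,s_m).
$$
We conclude by the upper semicontinuity of $F$.
\end{proof}

\subsection{Tubes of variable radius}

Fix $K\ge1$ and a closed ball $Q=\bar B(0,R)\subset\C^{n+1}$ with $R\ge1$. For a smooth plurisubharmonic function $\p$ and a unit vector $\nu$, set
$$
\Theta_\p(p,\nu)=\Big(\det H\p(p)\big|_{\nu^\perp}\Big)^{1/n}-K\,|\nabla\p(p)\cdot\nu|.
$$
This quantity measures the curvature gained by thickening a set.

\begin{prop}\label{prop:tube}
Let $\p$ be smooth and strictly plurisubharmonic on $\C^{n+1}$. There is $r_0>0$, depending only on $\p,Q,K$, with the following property. Let $A\subset\C^{n+1}$, $p\in A\cap Q$, $0<r\le r_0$, and
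$$
A'=\bigcup_{\zeta\in A}\bar B\big(\zeta,\,re^{\p(\zeta)-\p(p)}\big).
$$
Assume that $\rho$ touches $A'$ with normal $\nu$ at the point $q=p+r\nu$. Then there is a function $\tilde\rho$ touching $A$ at $p$, with a normal $\tilde\nu$, such that:
\begin{enumerate}[(i)]
\item $|\tilde\nu-\nu|\le2r|\nabla\p(p)|$;
\item if $F(\cL_{\tilde\rho}(p))\ge\kappa+\gamma$ with $|\kappa|\le K$ and $\gamma\ge0$, then
$$
F(\cL_\rho(q))\ge\kappa+\frac\gamma2+r\big(\Theta_\p(p,\tilde\nu)-1\big).
$$
\end{enumerate}
\end{prop}

\begin{proof}
Choose $r_0$ so that, on $Q$,
\begin{equation}\label{eq:r0}
r_0|\nabla\p|\le\tfrac12,\qquad Kr_0|\nabla\p|^2\le1,\qquad r_0^2|\nabla\p|^4|\xi|^2\le H\p(\xi).
\end{equation}
We may assume that $\nabla\rho(q)=\nu$. Put
$$
g=\nabla\p(p),\qquad a=r|g|,\qquad m=|\nu+rg|,\qquad\tilde\nu=(\nu+rg)/m.
$$
Then $m\ge1/2$ and (i) holds.

We have no bound on $\cL_\rho$, so we need to identify $\tilde\nu^\perp$ with $\nu^\perp$ by an exact isometry. For $\xi\in\tilde\nu^\perp$ we have $\langle\xi,\nu\rangle=-r\langle\xi,g\rangle$. The orthogonal projection $\pi:\tilde\nu^\perp\to\nu^\perp$ is therefore given by
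$$
\pi\xi=\xi+r\langle\xi,g\rangle\nu,
$$
and its singular values lie in $[\sqrt{1-a^2},1]$. Its polar decomposition provides a unitary map $T:\tilde\nu^\perp\to\nu^\perp$ with $\|T-\pi\|\le a^2$. Let $E:\C^{n+1}\to\nu^\perp$ be the complex linear map which equals $T-\pi$ on $\tilde\nu^\perp$ and vanishes at $\tilde\nu$. Define
$$
\chi(\zeta)=\p(\zeta)-\p(p)+i\operatorname{Im}\langle\zeta-p,g\rangle,
\qquad
V(\zeta)=\frac{r\nu+E(\zeta-p)}{\sqrt{r^2+|E(\zeta-p)|^2}},
$$
$$
\Phi(\zeta)=\zeta+re^{\chi(\zeta)}V(\zeta),\qquad\tilde\rho=\rho\circ\Phi .
$$
Since $|V|=1$, we have $\Phi(A)\subset A'$. Moreover $\Phi(p)=q$, so $\tilde\rho|_A$ has a local maximum at $p$.

The differentials $d\chi_p(\xi)=\langle\xi,g\rangle$ and $dV_p(\xi)=E\xi/r$ are complex linear. Hence so is
$$
d\Phi_p(\xi)=\xi+r\langle\xi,g\rangle\nu+E\xi,
$$
and this map equals $T$ on $\tilde\nu^\perp$. We have $\langle d\Phi_p(\xi),\nu\rangle=\langle\xi,\nu+rg\rangle$, which means that $\nabla\tilde\rho(p)=m\tilde\nu$. Thus $\tilde\rho$ touches $A$ at $p$ with normal $\tilde\nu$.

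As $\bar\partial\chi$ and $\bar\partial V$ vanish at $p$, the products of first derivatives drop out when we apply $\partial\bar\partial$ to $e^\chi V$. We get
$$
\frac{\partial^2}{\partial\lambda\,\partial\bar\lambda}\Phi(p+\lambda\xi)\Big|_{\lambda=0}
=\Big(rH\p(\xi)-\frac{|E\xi|^2}{2r}\Big)\nu .
$$
For $\xi\in\tilde\nu^\perp$ the chain rule gives
$$
H\tilde\rho(\xi)=H\rho(T\xi)+rH\p(\xi)-\frac{|E\xi|^2}{2r},
$$
where $H\rho$ is taken at $q$ and the other Hessians at $p$. We multiply by $-2$ and use $\|E\|\le r^2|g|^2$ together with \eqref{eq:r0}:
$$
\cL_\rho(T\xi)=m\cL_{\tilde\rho}(\xi)+2rH\p(\xi)-\frac{|E\xi|^2}{r}\ge m\cL_{\tilde\rho}(\xi)+rH\p(\xi).
$$
Since $T$ is unitary, (F1) and (F2) yield
\begin{equation}\label{eq:gain}
F(\cL_\rho(q))\ge mF(\cL_{\tilde\rho}(p))+r\Big(\det H\p(p)\big|_{\tilde\nu^\perp}\Big)^{1/n}.
\end{equation}

It remains to estimate $m=\nu\cdot\tilde\nu+r\,g\cdot\tilde\nu$. The unit vector $\nu=m\tilde\nu-rg$ lies within distance $a$ of $\R_+\tilde\nu$, so $1-a^2\le\nu\cdot\tilde\nu\le1$. Therefore $|m-1|\le r|g\cdot\tilde\nu|+a^2$, and by \eqref{eq:r0}
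$$
m(\kappa+\gamma)\ge\kappa+\frac\gamma2-Kr|g\cdot\tilde\nu|-r .
$$
Together with \eqref{eq:gain} this proves (ii).
\end{proof}

\section{The comparison principle for $\cK_j[u]=k$}

\subsection{Two plurisubharmonic weights}

We now make $\Theta_\p$ large, first for nearly horizontal normals and then for the remaining ones.

\begin{lem}\label{lem:weights}
Let $N>0$.
\begin{enumerate}[(i)]
\item There are $\e\in(0,1)$ and a smooth strictly plurisubharmonic function $\p_1$ such that $\Theta_{\p_1}(p,\nu)\ge N$ whenever $p\in Q$ and $|\nu\cdot\up|\le\e$.
\item For every $\e'>0$ there is a smooth strictly plurisubharmonic function $\p_2$ such that $\Theta_{\p_2}(p,\nu)\ge N$ whenever $p\in Q$ and $|\nu\cdot\up|\ge\e'$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\xi=(\xi_z,\xi_w)$. The linear form $\xi\mapsto\xi_w$ has norm $|\nu_z|$ on $\nu^\perp$. Hence, for $\Lambda\ge0$, the determinant of the form $|\xi_z|^2+\Lambda|\xi_w|^2$ on $\nu^\perp$ is
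\begin{equation}\label{eq:det}
1+(\Lambda-1)|\nu_z|^2 .
\end{equation}

(i) Take $\p=|z|^2+2\Lambda s^2$ with $\Lambda=1+(4KR)^{n+2}$. Its complex Hessian is the form above. The $n$-th root $G$ of \eqref{eq:det} is at least $1$, and it is at least $4KR$ when $4KR|\nu_z|\ge1$. So $G\ge\max(1,4KR|\nu_z|)$. With $\e=1/(16K\Lambda R)$ we obtain, for $p\in Q$ and $|\nu\cdot\up|\le\e$,
$$
\Theta_\p(p,\nu)\ge G-2KR|\nu_z|-4K\Lambda R\e\ge\frac G2-\frac14\ge\frac14 .
$$
We take $\p_1=4N\p$.

(ii) Fix $z_0$ with $|z_0|=R+1$, so that $1\le|z-z_0|\le3R$ on $Q$. Let $W=e^{\lambda|z-z_0|^2}$ and $\p_2=W+|\zeta|^2$. Then
$$
H\p_2(\xi)\ge\lambda W\big(|\xi_z|^2+\lambda|\langle\xi_z,z-z_0\rangle|^2\big).
$$
By \eqref{eq:det} with $\Lambda=0$, the determinant of the map $\nu^\perp\to\C^n$, $\xi\mapsto\xi_z$, has modulus $|\nu_w|\ge\e'$. The right hand side therefore has determinant at least $(\lambda W)^n\lambda\e'^2$ on $\nu^\perp$, and
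$$
\Theta_{\p_2}(p,\nu)\ge\lambda W\big((\lambda\e'^2)^{1/n}-6KR\big)-2KR.
$$
This exceeds $N$ when $\lambda$ is large.
\end{proof}

\subsection{Approximation by strict subsolutions}

For an open set $U$ we write $U_\tau=\{p\in U:\dist(p,\partial U)>\tau\}$.

\begin{prop}\label{prop:strict}
Let $u$ be upper semicontinuous on $\bar\Omega$, with $|u|\le M$, and a subsolution of $(LC)_k$ in $\Omega$. Set $U=\Omega\times(-M-1,M+1)$, and assume that $k$ is continuous and $L$-Lipschitz in $x$ on $\bar U$.

There are $C,\de_0>0$ such that, for each $0<\de\le\de_0$, one can find $\eta>0$ and an upper semicontinuous function $u^\de$ on $\bar\Omega$ with the following properties:
\begin{enumerate}[(a)]
\item $u^\de(x)\ge u(y)-C\de$ for all $x,y\in\bar\Omega$ with $|x-y|\le\de$;
\item for each $x\in\bar\Omega$ there is $y\in\bar\Omega$ with $|x-y|\le C\de$ and $u^\de(x)\le u(y)+C\de$;
\item $u^\de$ is a subsolution of $(LC)_{k+\eta}$ in $\Omega_{C\de}$.
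\end{enumerate}
\end{prop}

\begin{proof}
Choose $K\ge\max(1,\max_{\bar U}|k|)$, and let $Q$ contain the $1$-neighborhood of $\bar U$. We apply Lemma \ref{lem:weights} with $N=L+2$. Part (i) gives $\e$ and $\p_1$; adding a constant, we assume that $\min_Q\p_1=0$. Put
$$
b=\max_Qe^{\p_1},\qquad\e'=\frac{\e}{2b},\qquad C=\frac2{\e'}+2 .
$$
Part (ii) with this $\e'$ gives $\p_2$, which we normalize by $\max_Q\p_2=0$. Fix $c\in(0,1]$ such that
\begin{equation}\label{eq:c}
c\,\big(K\max_Q|\nabla\p_2|+L+1\big)\le\tfrac14 .
\end{equation}
Finally take $\de_0$ so small that $2C\de_0<1$, that $4b\de_0\max_Q|\nabla\p_1|\le\e$, and that $b\de_0\le r_0$ for both weights in Proposition \ref{prop:tube}. For $\de\le\de_0$ set
$$
h=\de/\e',\qquad r_1=\de e^{\p_1},\qquad r_2=c\de e^{\p_2}.
$$
Then $C\de=2h+2\de$, and on $Q$ we have $r_2\le\de\le r_1\le\e h/2$.

We shall use the following consequence of the assumptions on $k$. If $p,q\in U$ and $q=p-\ell\up+r\nu$ with $|\nu|=1$ and $0\le r\le\ell$, then $q$ is not higher than $p$, so
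\begin{equation}\label{eq:k}
k(q)\le k(p)+Lr .
\end{equation}

\smallskip

{\em Step 1.} Let $A_0=\{(x,s)\in\bar U:s\le u(x)\}$. For $p\in A_0$ let
$$
S_p=\bigcup_{0\le\tau\le1}\bar B\big(p-\tau h\up,\,\tau r_1(p)\big)
$$
be the convex hull of $p$ and of the ball $\bar B(p-h\up,r_1(p))$. The set $A_1=\bigcup_{p\in A_0}S_p$ is compact and contained in $Q$. We claim that if $\rho$ touches $A_1$ at $q\in U_{2h}$ with normal $\nu$, then
\begin{equation}\label{eq:step1}
F(\cL_\rho(q))\ge k(q),\qquad\text{and}\qquad F(\cL_\rho(q))\ge k(q)+\de\quad\text{if }\nu\cdot\up<\e'.
\end{equation}

Choose $p\in A_0$ with $q\in S_p$. Then $|p-q|\le2h$, so $p\in U$. Since $S_p$ is convex and $\rho|_{S_p}$ has a local maximum at $q$, the point $q$ maximizes $\zeta\mapsto\zeta\cdot\nu$ on $S_p$. Hence
$$
q=p-\tau h\up+\tau r_1(p)\nu,
$$
where $\tau\in[0,1]$ maximizes $\tau\,(r_1(p)-h\,\nu\cdot\up)$. If $\nu\cdot\up<\e'$, then $h\,\nu\cdot\up<\de\le r_1(p)$, which forces $\tau=1$. It is therefore enough to prove that
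\begin{equation}\label{eq:tau}
F(\cL_\rho(q))\ge k(q)+\tau r_1(p).
\end{equation}

If $\tau=0$, then $\rho$ touches $A_0$ at $q=p$, and \eqref{eq:tau} follows from Lemma \ref{lem:sets}.

If $\tau>0$, then $\nu\cdot\up\le r_1(p)/h\le\e/2$. The set $A_1+\tau h\up$ contains all the balls $\bar B(\zeta,\tau r_1(\zeta))$ with $\zeta\in A_0$. So Proposition \ref{prop:tube} applies to $A_0$, $\p_1$, $r=\tau r_1(p)$ and the function $\rho(\cdot-\tau h\up)$. It provides $\tilde\rho$ touching $A_0$ at $p$, with a normal $\tilde\nu$ such that $|\tilde\nu-\nu|\le\e/2$. By Lemma \ref{lem:sets},
$$
F(\cL_{\tilde\rho}(p))\ge k(p)\qquad\text{and}\qquad0\le\tilde\nu\cdot\up\le\e .
$$
Thus $\Theta_{\p_1}(p,\tilde\nu)\ge L+2$, and $F(\cL_\rho(q))\ge k(p)+(L+1)r$. By \eqref{eq:k} this gives \eqref{eq:tau}.

\smallskip

{\em Step 2.} Consider the compact set
$$
A_2=\bigcup_{p\in A_1}\bar B\big(p-\de\up,\,r_2(p)\big),
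$$
and let $\eta=\min(\de/4,\min_Qr_2)$. We claim that if $\rho$ touches $A_2$ at $q\in U_{C\de}$, then
\begin{equation}\label{eq:step2}
F(\cL_\rho(q))\ge k(q)+\eta .
\end{equation}

Let $\nu$ be the normal of $\rho$. As above, $q=p-\de\up+r\nu$ for some $p\in A_1$, with $r=r_2(p)$. We have $p\in U_{2h}$. Proposition \ref{prop:tube}, applied to $A_1$, $\p_2$ and $\rho(\cdot-\de\up)$, provides $\tilde\rho$ touching $A_1$ at $p$ with a normal $\tilde\nu$.

If $\tilde\nu\cdot\up\ge\e'$, then $\Theta_{\p_2}(p,\tilde\nu)\ge L+2$. The first inequality of \eqref{eq:step1} and \eqref{eq:k} give
$$
F(\cL_\rho(q))\ge k(p)+(L+1)r\ge k(q)+r .
$$
If $\tilde\nu\cdot\up<\e'$, the second inequality of \eqref{eq:step1} allows us to take $\gamma=\de$. Using \eqref{eq:k}, $r\le c\de$ and \eqref{eq:c}, we get
$$
F(\cL_\rho(q))\ge k(p)+\frac\de2-r\big(K\max_Q|\nabla\p_2|+1\big)\ge k(q)+\frac\de4 .
$$
This proves \eqref{eq:step2}.

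\smallskip

{\em Step 3.} For $x\in\bar\Omega$ put $u^\de(x)=\max\{s:(x,s)\in A_2\}$. For each $y\in\bar\Omega$, the set $A_2\supset A_1-\de\up$ contains the ball of radius $\de$ centered at $(y,u(y)-h-\de)$. So $u^\de$ is well defined and satisfies (a). It is upper semicontinuous because $A_2$ is compact. Property (b) holds because $A_2$ lies within distance $C\de$ of $A_0$.

In particular $|u^\de|\le M+C\de$, so $(x,u^\de(x))\in U_{C\de}$ for $x\in\Omega_{C\de}$. If $u^\de-\f$ has a local maximum at such a point $x$, then $s-\f$ touches $A_2$ at $(x,u^\de(x))$. Now (c) follows from \eqref{eq:step2}.
\end{proof}

\subsection{The comparison principle}

Strict subsolutions are compared with supersolutions by the standard argument of \cite[Section 3]{CIL}. We include it because $F$ may be discontinuous.

\begin{lem}\label{lem:strict}
Let $D$ be a bounded open set, $\eta>0$, and let $k$ be continuous on $\bar D\times\R$. Let $u$ and $-v$ be bounded and upper semicontinuous on $\bar D$. If $u$ is a subsolution of $(LC)_{k+\eta}$ and $v$ a supersolution of $(LC)_k$ in $D$, then $u-v\le\max_{\partial D}(u-v)_+$.
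\end{lem}

\begin{proof}
Assume the contrary, and let $(x_\alpha,y_\alpha)$ maximize $u(x)-v(y)-\frac\alpha2|x-y|^2$ on $\bar D^2$. By \cite[Lemma 3.1]{CIL}, $|x_\alpha-y_\alpha|\to0$ as $\alpha\to\infty$, and for large $\alpha$ both points lie in $D$ and $u(x_\alpha)>v(y_\alpha)$. By \cite[Theorem 3.2]{CIL} there are limiting jets
$$
(P,X)\in\bar J^{2,+}u(x_\alpha),\qquad(P,Y)\in\bar J^{2,-}v(y_\alpha),\qquad X\le Y .
$$
Since $\mathcal F$ is upper semicontinuous and nondecreasing,
$$
\mathcal F(P,Y)\ge\mathcal F(P,X)\ge k(x_\alpha,u(x_\alpha))+\eta .
$$
The right hand side is positive if $j\ge2$, so $\mathcal F$ is continuous at $(P,Y)$ by (F3). The supersolution inequality thus passes to this limiting jet:
$$
\mathcal F(P,Y)\le k(y_\alpha,v(y_\alpha))\le k(y_\alpha,u(x_\alpha)).
$$
For large $\alpha$ this contradicts the uniform continuity of $k$ on compact sets.
\end{proof}

We can now prove a quantitative form of Theorem A.

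\begin{theo}\label{thm:quant}
Let $k$ be continuous on $\bar\Omega\times\R$ and Lipschitz in $x$ on its compact subsets. Let $u$ and $-v$ be bounded and upper semicontinuous on $\bar\Omega$, with $u$ a subsolution and $v$ a supersolution of $(LC)_k$ in $\Omega$. Set
$$
\beta(\tau)=\max\big\{(u(y)-v(x))_+:\ x,y\in\bar\Omega,\ \dist(x,\partial\Omega)\le\tau,\ |x-y|\le\tau\big\}.
$$
There are $C,\de_0>0$ such that, for $0<\de\le\de_0$ and $x,y\in\bar\Omega$ with $|x-y|\le\de$,
$$
u(y)-v(x)\le2C\de+\beta(C\de).
$$
\end{theo}

\begin{proof}
Let $u^\de$ be given by Proposition \ref{prop:strict}. By (b), we have $u^\de-v\le C\de+\beta(C\de)$ on $\bar\Omega\setminus\Omega_{C\de}$. By (c) and Lemma \ref{lem:strict}, the same bound holds in $\Omega_{C\de}$. We conclude by (a).
\end{proof}

\begin{proof}[Proof of Theorem A]
Given $\theta>0$, choose an open set $\Omega'\Subset\Omega$ such that $u-v\le\theta$ on $\Omega\setminus\Omega'$, and apply Theorem \ref{thm:quant} on $\Omega'$ with $x=y$. By semicontinuity, $\beta(\tau)$ tends to $\max_{\partial\Omega'}(u-v)_+\le\theta$ as $\tau\to0$. Letting $\de\to0$, we obtain $u-v\le\theta$ in $\Omega$. Since $\theta$ is arbitrary, $u\le v$.
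\end{proof}

\section{The Dirichlet problem}

In this section $k$ is Lipschitz in $x$ on $\bar\Omega\times\R$. Moduli of continuity are taken nondecreasing.

\subsection{Perron's method}

We follow \cite[Section 4]{CIL}. For $j\ge2$ the infinite values of the operator call for the same precaution as in \cite[Section 2]{EGZ}, where the complex Monge-Amp\`ere equation is treated.

\begin{proof}[Proof of Corollary B]
Uniqueness follows from Theorem A. Let $\underline u$ and $\overline u$ be the two barriers; Theorem A also gives $\underline u\le\overline u$. Let $u$ be the supremum of all subsolutions lying between them.

The upper semicontinuous envelope $u^*$ is a subsolution by \cite[Lemma 4.2]{CIL}, whose proof only uses the upper semicontinuity of $\mathcal F$. Since $u^*\le\overline u$, we have $u^*=u$.

Suppose that the lower semicontinuous envelope $u_*$ is not a supersolution. Then some $\f$ touches $u_*$ from below at a point $x_0$, with $\cK_j[\f](x_0)>k(x_0,\f(x_0))$. As $\overline u$ is a supersolution, $u_*(x_0)<\overline u(x_0)$. By (F3) the strict inequality persists near $x_0$ for all functions which are $C^2$-close to $\f$. The bump construction of \cite[Lemma 4.4]{CIL} then yields a subsolution between $u$ and $\overline u$ which differs from $u$, a contradiction.

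Both $u$ and $u_*$ tend to $g$ at the boundary, so $u\le u_*$ by Theorem A. Thus $u$ is a solution, continuous on $\bar\Omega$.

Finally we apply Theorem \ref{thm:quant} with $v=u$. If $x$ is within distance $\tau$ of $x_0\in\partial\Omega$ and $|x-y|\le\tau$, then
$$
u(y)-u(x)\le\overline u(y)-\overline u(x_0)+\underline u(x_0)-\underline u(x)\le2\omega(2\tau).
$$
Hence $\beta(\tau)\le2\omega(2\tau)$. Taking $\de=|x-y|$ gives the estimate for $|x-y|\le\de_0$. Since $u$ is bounded, it holds for all $x,y$ after enlarging $C$.
\end{proof}

\subsection{Existence of barriers}

The two geometric conditions below, and the barriers they provide, are of the kind used in \cite{DM,MM}. What is new is that the Lipschitz constant of $k$ is arbitrary and no strict monotonicity is required.

\begin{theo}\label{thm:dirichlet}
Let $\partial\Omega$ be of class $C^2$, and put $\kappa(x)=\sup_s|k(x,s)|$. Assume that:
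\begin{enumerate}[(i)]
\item $\bar\Omega$ lies in an open ball of radius $R$, and $\kappa\le1/R$;
\item the Levi form $\cL$ of $\Omega\times\R$ satisfies $F(\cL)>\kappa$ on $\partial\Omega\times\R$.
\end{enumerate}
Then for every $g\in C^0(\partial\Omega)$ there is a unique solution $u\in C^0(\bar\Omega)$ of $(LC)_k$ with boundary values $g$. If $g$ is of class $C^2$, then $u$ is Lipschitz on $\bar\Omega$.
\end{theo}

\begin{proof}
Assume first that $g\in C^2(\bar\Omega)$. Let $d$ be a $C^2$ defining function of $\Omega$, negative inside. The function $\kappa$ is continuous. By (ii) and (F3), $F(\cL_{-d})>\kappa$ on a compact collar $\{-d_0\le d\le0\}$.

The graphs of $g\pm\lambda d$ are level sets of $\mp d+(s-g)/\lambda$. As $\lambda\to\infty$, their Levi forms converge to $\pm\cL_{-d}$ uniformly on the collar. So for large $\lambda$, $g+\lambda d$ is a subsolution there. Likewise $g-\lambda d$ is a supersolution, by (F2) and the inequality $-\tr\cL_{-d}/n\le-F(\cL_{-d})<-\kappa$.

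Let $x_0$ be the center of the ball in (i) and $f=\sqrt{R^2-|x-x_0|^2}$. The graphs of $\mp f$ have Levi form $\pm1/R$ times the identity. Hence $\min g-f$ is a subsolution and $\max g+f$ is a supersolution. Set
$$
\underline u=\max(g+\lambda d,\ \min g-f),\qquad\overline u=\min(g-\lambda d,\ \max g+f).
$$
For large $\lambda$ the first terms are inactive near $\{d\le-d_0\}$. So these are Lipschitz barriers equal to $g$ on $\partial\Omega$, and Corollary B applies.

If $g$ is only continuous, approximate it uniformly by $C^2$ functions $g_m$, with solutions $u_m$. Adding a positive constant to a supersolution gives a supersolution, so $|u_m-u_l|\le\max_{\partial\Omega}|g_m-g_l|$ by Theorem A. The uniform limit of $(u_m)$ is a solution by the usual stability argument, since by (F3) both $\mathcal F<k$ and $\mathcal F>k$ are open conditions.
\end{proof}

\section{Concluding remarks}

\subsection{H\"older continuous curvature}

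Consider the graph of a radial function $U(r)$, $r=|x|$, and put $S=U'/\sqrt{1+U'^2}$. Its principal curvatures are $S'$ along the meridian and $S/r$ in all orthogonal directions. The Levi form at a complex tangent vector $\xi$ is the mean of the second fundamental form at $\xi$ and $i\xi$. The hermitian product of the unit meridian vector with the unit normal has modulus $|t|/r$, so the projection of the former on the complex tangent space has length $|z|/r$. The eigenvalues of the Levi form are therefore
\begin{equation}\label{eq:radial}
\frac Sr\quad(n-1\text{ times}),\qquad\frac Sr+\Big(S'-\frac Sr\Big)\frac{|z|^2}{2r^2}.
\end{equation}
They are positive if $S>0$ and $S'+S/r>0$. We choose $S$ equal to $1$ on a Cantor set, in such a way that it no longer determines $U$.

\begin{proof}[Proof of Theorem C]
Let $\ell_m=\exp(-4^{m+1})$ for $m\ge0$. Let $Z\subset[2,2+\ell_0]$ be the Cantor set whose $m$-th stage consists of $2^m$ intervals of length $\ell_m$. It has measure zero. Put $R=2+2\ell_0$ and $I=[2-\ell_0,R]$.

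On each bounded gap $(a,b)$ of $Z$ set $d(r)=(r-a)(b-r)/(b-a)$. On the two other components of $I\setminus Z$ set $d=\dist(\cdot,Z)$. Then $d$ is comparable to $\dist(\cdot,Z)$, $|d'|\le1$ and $|d\,d''|\le1$. Define
$$
f=d^2\log^4d\ \text{ on }I\setminus Z,\qquad f=0\ \text{ on }Z.
$$
The functions $f$ and $f'$ tend to $0$ at $Z$, and $|f''|\le C\log^4d$. On a component $J$ of $I\setminus Z$ of length at most $\ell_m$ we have
$$
\int_J|f''|^p\le C_p\sqrt{\ell_m}\quad(1\le p<\infty),\qquad\int_Jf^{-1/2}\le\frac{C}{|\log\ell_m|}.
$$
There are $2^m$ gaps created inside the intervals of the $m$-th stage, so both bounds are summable. Hence $f\in W^{2,p}(I)$ for all finite $p$, so that $f\in C^{1,\gamma}(I)$ for all $\gamma<1$, and $f^{-1/2}$ is integrable on $I$.

Set $S=1-cf$ on $I$, with $c>0$ so small that $S>0$ and $S'+S/r>0$. At the left end of $I$ we have $S<1$ and $S'>0$. We extend $S$ smoothly and increasingly to $[0,2-\ell_0]$, with $S(r)=r$ near $0$. On the closure of $\Omega=\{|x|<R\}$, let $k(x)$ be the value of $F$ at the eigenvalues \eqref{eq:radial}. Then $k$ is positive, equals $1$ near the origin, and is of class $C^{0,\gamma}$ for every $\gamma<1$.

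Let $\mu$ be a nonatomic probability measure on $Z$. For $\theta\ge0$ define
$$
U_\theta(r)=-\int_r^R\frac{S}{\sqrt{1-S^2}}-\theta\,\mu([r,R]).
$$
These functions are distinct, continuous, strictly increasing, and vanish at $R$. For $|x|\notin Z$ the graph of $U_\theta(|x|)$ is smooth, with Levi curvature $k$. It remains to check that the whole graph is a $C^2$ hypersurface. Its Levi form then has the eigenvalues \eqref{eq:radial} everywhere by continuity, and $U_\theta(|x|)$ is a viscosity solution.

Let $\varrho$ be the inverse of $U_\theta|_I$. It is Lipschitz. The function $G=S^{-2}-1$ is $C^1$ on $I$, and $G=G'=0$ on $Z$. Outside the compact set $Z'=U_\theta(Z)$ we have
$$
\varrho'=\sqrt{G(\varrho)},\qquad\varrho''=\tfrac12G'(\varrho).
$$
The integral of $\varrho'$ over $Z'$ is the measure of $Z$, which is zero. So the first identity holds almost everywhere. Its right hand side is continuous, hence $\varrho$ is $C^1$ and $\varrho'=0$ on $Z'$. The second identity shows that $\varrho''$ tends to $0$ at $Z'$. Given $s_0\in Z'$ and $s\notin Z'$, we integrate it from the point of $Z'$ between $s_0$ and $s$ which is closest to $s$. This gives $\varrho'(s)=o(|s-s_0|)$. So $\varrho''(s_0)$ exists and vanishes, and $\varrho$ is $C^2$, as required.
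\end{proof}

\subsection{Failure of the interior gradient estimate}

The Lipschitz bound of Corollary B is propagated from the boundary. The next example shows that it cannot be localized in general. Like the Lipschitz nonsmooth solutions of \cite{GLM}, it is obtained by trapping a solution between two barriers of Pogorelov type.

\begin{prop}
Let $j=n=3$. On a small ball centered at the origin, the equation $\cK_3[u]=1$ has a continuous solution which is not H\"older continuous of any exponent $\gamma>1/2$ near the origin.
\end{prop}

\begin{proof}
Write $z=(z',z_3)$ with $z'\in\C^2$, and set $u_c=(|z'|e^{|z_3|^2}/c)^{1/2}$. Near a point of its graph with $z'\ne0$, the epigraph of $u_c$ is $\{G<0\}$, where
$$
G=\log|z'|+|z_3|^2-2\log s-\log c .
$$
The form $HG$ has the eigenvalue $0$ in the direction of $z'$. Its other eigenvalues are $1/(2|z'|^2)$, $1$ and $1/(2s^2)$. The component of the unit normal in the direction of $z'$ has modulus
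$$
\vartheta=\frac1{|z'||\nabla G|}=\Big(1+4|z'|^2|z_3|^2+\frac{4|z'|^2}{s^2}\Big)^{-1/2}.
$$
On the graph $\vartheta$ tends to $1$ at the origin. The Levi form is positive definite, with determinant
$$
(2|z'|\vartheta)^3\,\frac{\vartheta^2}{4|z'|^2s^2}=2c\,\vartheta^5e^{-|z_3|^2}.
$$
So on a small ball $\Omega$, outside $\{z'=0\}$, $u_1$ is a subsolution and $u_{1/4}=2u_1$ is a supersolution.

This remains true on $\{z'=0\}$. No $C^2$ function touches $u_1$ from above there. If $\f$ touches $2u_1$ from below, its restriction to $\{z'=0\}$ has a local maximum. The $z_3$-direction is then complex tangent to the graph of $\f$, and the Levi form is nonpositive in this direction. Hence $\cK_3[\f]\le0$.

By \eqref{eq:radial} with $S\equiv1$, the Levi form of the cylinder over a ball of radius $r$ is at least $1/(2r)$. Thus Theorem \ref{thm:dirichlet} applies if $\Omega$ is small, and gives a solution $u$ with the same boundary values as $u_1$. By Theorem A we have $u_1\le u\le2u_1$, so $u$ is comparable to $|z'|^{1/2}$.
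\end{proof}

We do not know whether every continuous graph of constant nonzero Levi curvature in $\C^2$ is locally Lipschitz.

\begin{thebibliography}{GLM}

\bibitem[BG]{BG} E. Bedford, B. Gaveau, {\em Envelopes of holomorphy of certain 2-spheres in $\C^2$}, Amer. J. Math. 105 (1983), 975--1009.

\bibitem[Caf]{Caf} L. A. Caffarelli, {\em A Harnack inequality approach to the regularity of free boundaries. Part I}, Rev. Mat. Iberoamericana 3 (1987), 139--162.

\bibitem[CLM]{CLM} G. Citti, E. Lanconelli, A. Montanari, {\em Smoothness of Lipschitz-continuous graphs with nonvanishing Levi curvature}, Acta Math. 188 (2002), 87--128.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem[DM]{DM} F. Da Lio, A. Montanari, {\em Existence and uniqueness of Lipschitz continuous graphs with prescribed Levi curvature}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 1--28.

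\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, {\em Viscosity solutions to degenerate complex Monge-Amp\`ere equations}, Comm. Pure Appl. Math. 64 (2011), 1059--1094.

\bibitem[Gar]{Gar} L. G\aa rding, {\em An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959), 957--965.

\bibitem[GLM]{GLM} C. E. Guti\'errez, E. Lanconelli, A. Montanari, {\em Nonsmooth hypersurfaces with smooth Levi curvature}, Nonlinear Anal. 76 (2013), 115--121.

\bibitem[IL]{IL} H. Ishii, P.-L. Lions, {\em Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem[MM]{MM} V. Martino, A. Montanari, {\em Graphs with prescribed the trace of the Levi form}, Ann. Univ. Ferrara 52 (2006), 371--382.

\bibitem[ML]{ML} A. Montanari, E. Lanconelli, {\em Pseudoconvex fully nonlinear partial differential operators: strong comparison theorems}, J. Differential Equations 202 (2004), 306--331.

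\bibitem[ST1]{ST1} Z. Slodkowski, G. Tomassini, {\em Weak solutions for the Levi equation and envelope of holomorphy}, J. Funct. Anal. 101 (1991), 392--407.

\bibitem[ST2]{ST2} Z. Slodkowski, G. Tomassini, {\em The Levi equation in higher dimensions and relationships to the envelope of holomorphy}, Amer. J. Math. 116 (1994), 479--499.

\bibitem[Tru]{Tru} N. S. Trudinger, {\em The Dirichlet problem for the prescribed curvature equations}, Arch. Rational Mech. Anal. 111 (1990), 153--179.

\end{thebibliography}

\end{document}
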